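\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{repthm}{\repname}
\newcommand{\repname}{}
\newenvironment{restate}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repthm}}{\end{repthm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\s}{\mathbb S^{n-1}}
\newcommand{\B}{B_2^n}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\PP}{\Pi^{\circ,m}}
\newcommand{\PQ}{\Pi^{\circ}_{Q,p}}
\newcommand{\GQ}{\Gamma_{Q,p}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
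\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\diso}{\delta_{\mathrm{iso}}}
\newcommand{\dbm}{\delta_{\mathrm{BM}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp stability for higher-order projection and centroid bodies]{Sharp Stability of the Affine Isoperimetric Inequalities for Higher-Order Projection and Centroid Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haddad, Langharst, Putterman, Roysdon and Ye proved an $m$th-order version of Petty's projection inequality. We show that its deficit is bounded above and below by constant multiples of the Euclidean isoperimetric deficit in the position of minimal surface area. This gives stability with the optimal exponent $2$ for the volume distance to ellipsoids and, for convex bodies in dimension $n\ge4$, with the optimal exponent $(n+1)/2$ for the Banach--Mazur distance. Both are new already for $m=1$. The comparison extends to the $L^p$ setting. As applications, we obtain sharp quadratic stability for the $m$th-order $L^p$ Busemann--Petty centroid inequality and for the affine Sobolev inequality for functions of bounded variation.
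\end{abstract}

\keywords{Projection bodies, centroid bodies, Petty projection inequality, Busemann--Petty centroid inequality, affine Sobolev inequality, stability}
\subjclass[2020]{52A39, 52A40; Secondary: 46E35, 49Q20}
\maketitle

\section{Introduction}

A \emph{convex body} is a compact convex set with interior points. We fix integers $n\ge2$ and $m\ge1$, and write $\mathcal K^n_o$ for the convex bodies in $\R^n$ having the origin as an interior point. The support function and the surface area measure of $K$ are $h_K$ and $S_K$. The Euclidean unit ball $\B$ has volume $\kappa_n$, and $\sigma$ is the uniform probability measure on its boundary $\s$. A point $X=(x_1,\dots,x_m)$ of $\R^{nm}$ is regarded as the $n\times m$ matrix with columns $x_i$.

\subsection{The higher-order projection body and Petty's inequality}
Building on Schneider's higher-order difference body \cite{Sch70}, Haddad, Langharst, Putterman, Roysdon and Ye \cite{HLPRY1} associated with a convex body $K\subset\R^n$ the \emph{$m$th-order polar projection body}
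\[
\PP K=\Big\{X\in\R^{nm}:\int_{\s}\max_{1\le i\le m}\langle x_i,u\rangle_-\,dS_K(u)\le1\Big\}.
\]
The definition extends to sets $D$ of finite perimeter, with $S_D$ the distribution of the outer normal on the reduced boundary. We always assume $0<\vol_n(D)<\infty$. Their \textbf{$m$th-order Petty projection inequality} says that
\begin{equation}\label{eq:petty}
\delta_m(D):=\left(\frac{\vol_n(\B)^{nm-m}\vol_{nm}(\PP\B)}{\vol_n(D)^{nm-m}\vol_{nm}(\PP D)}\right)^{\frac1{nm}}-1\ \ge\ 0,
\end{equation}
with equality only for ellipsoids. The case $m=1$ is due to Petty \cite{Petty} for convex bodies, and to Zhang \cite{Zhang} and Wang \cite{Wang} for more general sets.

It is natural to ask for the size of $\delta_m(D)$ when $D$ is not an ellipsoid. For $m=1$ and convex bodies, Ambrus and B\"or\"oczky \cite{AB} bounded it below by a power of the Banach--Mazur distance to the ball. B\"or\"oczky \cite{Bor} then lowered the exponent to $Cn$, with a large absolute constant $C$. In the plane the problem is tied to the Blaschke--Santal\'o inequality, for which see Ivaki \cite{Iv15}. For general $m$, a statement of a different kind, involving the volume ratio, is due to Langharst \cite{Lan}.

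Our first result determines $\delta_m(D)$ up to a constant factor for every $D$. With $\operatorname{Per}$ denoting perimeter, let
\[
\diso(D)=\min_{T\in SL_n(\R)}\frac{\operatorname{Per}(TD)}{n\kappa_n^{1/n}\vol_n(D)^{(n-1)/n}}-1 .
\]

\begin{theorem}[The improved $m$th-order Petty projection inequality]\label{t:petty}
There is $c=c(n,m)>0$ such that, for every set of finite perimeter $D\subset\R^n$,
\[
c\,\diso(D)\le\delta_m(D)\le\diso(D).
\]
In particular,
\[
\vol_n(D)^{nm-m}\vol_{nm}(\PP D)\le\frac{\vol_n(\B)^{nm-m}\vol_{nm}(\PP\B)}{(1+c\,\diso(D))^{nm}} .
\]
\end{theorem}

The upper bound for $\delta_m$ is the Petty isoperimetric inequality of \cite{HLPRY1}, applied in the best position; the lower bound is the new part. It shows that all the deficits $\delta_m$ are comparable to one another, and that stability estimates for the Euclidean isoperimetric inequality pass to \eqref{eq:petty} with the same exponent. To state two of them, put
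\begin{align*}
\alpha(D)&=\inf\Big\{\frac{\vol_n(D\triangle E)}{\vol_n(D)}: E\text{ an ellipsoid},\ \vol_n(E)=\vol_n(D)\Big\},\\
\dbm(K)&=\min\{s\ge0: E\subseteq K-z\subseteq e^sE,\ z\in\R^n,\ E\text{ a centered ellipsoid}\}.
\end{align*}

\begin{corollary}\label{c:stab}
There is $c=c(n,m)>0$ with the following properties.
\begin{enumerate}
\item[(i)] $\delta_m(D)\ge c\,\alpha(D)^2$ for every set of finite perimeter $D$.
\item[(ii)] For every convex body $K$ with $s=\dbm(K)>0$,
\[
\delta_m(K)\ge c\begin{cases}s^2,&n=2,\\ s^2/\log(e+1/s),&n=3,\\ s^{(n+1)/2},&n\ge4.\end{cases}
\]
\end{enumerate}
None of the exponents can be lowered, even for origin-symmetric convex bodies.
\end{corollary}

\subsection{The $L^p$ setting}
Let $p\ge1$ and $Q\in\mathcal K^m_o$. In \cite{HLPRY2}, inequality \eqref{eq:petty} was extended to the bodies
\[
\PQ K=\Big\{X\in\R^{nm}:\int_{\s}h_Q(X^tu)^p\,h_K(u)^{1-p}\,dS_K(u)\le1\Big\},\qquad K\in\mathcal K_o^n.
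\]
The choice $Q=[-1,1]$ gives the $L^p$ Petty projection inequality of Lutwak, Yang and Zhang \cite{LYZ00}. When $p=1$, translating $Q$ has no effect, since $S_K$ has its centroid at the origin. Thus $\PP K=\Pi^\circ_{Q,1}K$ for a translate $Q\in\mathcal K_o^m$ of the simplex $\operatorname{conv}\{o,-e_1,\dots,-e_m\}$.

In order to treat bodies, sets and functions together, we work with measures. Write $v(L)=\vol_n(L)/\kappa_n$.

\begin{definition}
A finite Borel measure $\mu$ on $\s$ is \emph{admissible} if it is not concentrated on a great subsphere and, in the case $p=1$, satisfies $\int u\,d\mu(u)=o$. For such $\mu$, set
\[
N_\mu(X)=\int_{\s}h_Q(X^tu)^p\,d\mu(u),\qquad P_\mu=\{X\in\R^{nm}:N_\mu(X)\le1\},
\]
and
\begin{gather*}
\cE(\mu)=\Big(\frac{\vol_{nm}(P_\sigma)}{\vol_{nm}(P_\mu)}\Big)^{\frac p{nm}},\qquad
\cM(\mu)=\min_{T\in SL_n(\R)}\int_{\s}|Tu|^p\,d\mu(u),\\
\cW(\mu)=\inf_{L\in\mathcal K_o^n}v(L)^{-\frac pn}\int_{\s}h_L^p\,d\mu .
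\end{gather*}
\end{definition}

The functional $\cW$ comes from the optimal Sobolev norm problem of \cite{LYZ06}. The inequalities of \cite{HLPRY2} amount to $\cW\le\cE\le\cM$. For $m=1$ it is also known that $\cE$ and $\cM$ agree up to a constant factor \cite{GP,HL}, but this gives no information on the small difference $\cE-\cW$. The main theorem of this paper is the following.

\begin{theorem}\label{t:main}
Let $p\ge1$ and $Q\in\mathcal K^m_o$. There is $c=c(n,p,Q)\in(0,1)$ such that every admissible measure $\mu$ satisfies
\[
(1-c)\,\cW(\mu)+c\,\cM(\mu)\le\cE(\mu)\le\cM(\mu).
\]
\end{theorem}

For $\mu=h_K^{1-p}S_K$, this says that the deficit in the $(L^p,Q)$ Petty projection inequality is comparable to the least $L^p$ isoperimetric deficit among the $SL_n(\R)$ images of $K$. For $p>1$ the origin cannot be allowed to lie on $\partial Q$ (Remark \ref{r:boundary}). The constant $c$ comes from a compactness argument and is not explicit, although a constant valid near the ball is identified in Remark \ref{r:local}.

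\subsection{Centroid bodies}
For a compact set $L\subset\R^{nm}$ of positive volume, the centroid body $\GQ L\in\mathcal K_o^n$ of \cite{HLPRY1,HLPRY2} is given by
\[
h_{\GQ L}(u)^p=\frac1{\vol_{nm}(L)}\int_Lh_Q(X^tu)^p\,dX .
\]
Let $\beta(L)$ be the infimum of $\vol_{nm}(L\triangle L')/\vol_{nm}(L)$ over the sets $L'=T\,\PQ\B$, $T\in GL_n(\R)$, having the same volume as $L$.

\begin{theorem}[The improved $m$th-order Busemann--Petty centroid inequality]\label{t:centroid}
Let $p\ge1$ and $Q\in\mathcal K_o^m$. There is $c=c(n,p,Q)>0$ such that, for every compact $L\subset\R^{nm}$ of positive volume,
\[
\frac{\vol_n(\GQ L)}{\vol_{nm}(L)^{1/m}}\ge\big(1+c\,\beta(L)^2\big)\frac{\vol_n(\GQ\PQ\B)}{\vol_{nm}(\PQ\B)^{1/m}} .
\]
The exponent $2$ cannot be lowered.
\end{theorem}

For $p=1$, translating $Q$ only translates $\GQ L$, so the operator $\Gamma^m$ of \cite{HLPRY1} is covered. Earlier estimates concern $m=1$, convex $L$ and the Banach--Mazur distance \cite{AB,Ng,MS2}. For general $p$, the recent one of Mar\'in Sola \cite{MS2} is for origin-symmetric bodies and has exponent $840(n+p)$.

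\subsection{Affine Sobolev inequalities}
Let $f$ be a non-zero function in $W^{1,p}(\R^n)$, or in $BV(\R^n)$ if $p=1$. In the latter case, integrals involving $\nabla f\,dx$ are understood with the measure $Df$. Define $\mu_f$ by
\[
\int_{\s}g\,d\mu_f=\int_{\R^n}g(-\nabla f)\,dx
\]
for all continuous $p$-homogeneous functions $g$. Then $\cE_{Q,p}(f)=\cE(\mu_f)^{1/p}$ is the $m$th-order affine energy of \cite{HLPRY1,HLPRY2,LRZ}, normalized to equal $\|\nabla f\|_p$ for radial $f$. For $p<n$, let $S_{n,p}$ be the best constant in $\|\nabla f\|_p\ge S_{n,p}\|f\|_{p^*}$, where $p^*=np/(n-p)$. The symmetric decreasing rearrangement of $f\ge0$ is denoted by $f^\star$.

\begin{theorem}\label{t:sobolev}
Let $c$ be the constant of Theorem \ref{t:main}. If $1\le p<n$, then
\begin{equation}\label{eq:sob}
\cE_{Q,p}(f)^p-S_{n,p}^p\|f\|_{p^*}^p\ge c\min_{T\in SL_n(\R)}\Big(\|\nabla(f\circ T)\|_p^p-S_{n,p}^p\|f\|_{p^*}^p\Big).
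\end{equation}
If $p>1$ and $f\ge0$, then
\begin{equation}\label{eq:ps}
\cE_{Q,p}(f)^p-\|\nabla f^\star\|_p^p\ge c\min_{T\in SL_n(\R)}\Big(\|\nabla(f\circ T)\|_p^p-\|\nabla f^\star\|_p^p\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:bv}
Let $n'=n/(n-1)$. There is $c=c(n,Q)>0$ such that every non-zero $f\in BV(\R^n)$ satisfies
\[
\cE_{Q,1}(f)\ge n\kappa_n^{1/n}\|f\|_{n'}\big(1+c\,\mathcal A(f)^2\big),\qquad
\mathcal A(f)=\inf\frac{\|f-a\chi_E\|_{n'}^{n'}}{\|f\|_{n'}^{n'}},
\]
where the infimum is over $a\in\R$ and ellipsoids $E$ with $\|a\chi_E\|_{n'}=\|f\|_{n'}$. The exponent $2$ cannot be lowered.
\end{corollary}

For $m=1$, Nguyen \cite{Ng} proved stability on $BV(\R^n)$ with a larger exponent, and Frank, Li and Yang \cite{FLY} list the optimal exponent as an open problem. Corollary \ref{c:bv} solves it. For $m=1$ and $1<p<n$, sharp stability was recently obtained by Fan, Li and Zhang \cite{FLZ1,FLZ2} and, for $p\ge2$, in \cite{FLY}. Inequality \eqref{eq:sob} gives the same exponent $\max\{2,p\}$ for all $m$ and $Q$, while \eqref{eq:ps} lowers the exponent in the affine Faber--Krahn inequality of \cite{MS2} from $1680(n+p)$ to $2$; see Remark \ref{r:transfer}.

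Several ingredients of the proof have precedents. The division into a local estimate and a compactness argument follows Bianchi and Egnell \cite{BE}. Centroid bodies were used as competitors in anisotropic inequalities in \cite{HJM,Ng}, and projection operators were linearized at the ball in \cite{SZ,Iv18}. A variance term appears in the second variation of affine energies in \cite{FLZ0,FLZ1,FLY}, where $m=1$. Convexity under parallel chord movements goes back, in this context, to Campi and Gronchi \cite{CG}; its form on fibers in $\R^{nm}$ is found in \cite{HLPRY1,HLPRY2,MS1}. Two steps are new. We prove a strict spectral gap for every $Q$ without computing the eigenvalues. We then use a single smooth competitor in $\cW(\mu)$, which requires only that $\mu$ be weakly close to $\sigma$.

Section \ref{s:pre} collects known facts, and Section \ref{s:norm} reduces Theorem \ref{t:main} to a compact set of measures. The spectral gap is established in Section \ref{s:gap}. Section \ref{s:petty} contains the proofs of Theorems \ref{t:main} and \ref{t:petty} and of Corollary \ref{c:stab}. Centroid bodies are treated in Section \ref{s:centroid}, and Sobolev inequalities in Section \ref{s:sobolev}.

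\section{Preliminaries}\label{s:pre}

From now on $p\ge1$ and $Q\in\mathcal K_o^m$ are fixed. The letters $c,C$ denote positive constants depending on $n,p,Q$, which may change from line to line.

\subsection{Background from Convex Geometry}
Our general reference is \cite{Sch}. For $K\in\mathcal K_o^n$, let $\mu_K=(n\kappa_n)^{-1}h_K^{1-p}S_K$. This measure is admissible, $\mu_{\B}=\sigma$, and $\int h_K^p\,d\mu_K=v(K)$. The $L^p$ Minkowski inequality \cite{Lut} states that $\int h_L^p\,d\mu_K\ge v(K)^{1-p/n}v(L)^{p/n}$ for all $L\in\mathcal K_o^n$. Hence the infimum defining $\cW(\mu_K)$ is attained at $K$, and
\begin{equation}\label{eq:WK}
\cW(\mu_K)=v(K)^{1-p/n}.
\end{equation}
In this notation, the $(L^p,Q)$ Petty projection inequality reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{HLPRY2}}]\label{t:known}
For $K\in\mathcal K_o^n$ one has $\cE(\mu_K)\ge v(K)^{1-p/n}$. Equality holds if and only if $K$ is an ellipsoid, which must be centered when $p>1$.
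\end{theorem}

\subsection{Spherical Harmonics}
Let $\cH_k\subset L^2(\sigma)$ be the space of spherical harmonics of degree $k$; see \cite{Gro}. The component in $\cH_k$ of a function or signed measure $\eta$ is written $\eta_k$, and $\|\cdot\|$ is the norm of $L^2(\sigma)$. With $\Delta$ the spherical Laplacian, the operator $-\Delta+p-n$ acts on $\cH_k$ as multiplication by
\[
\lambda_k=(k-1)(k+n-1)+p-1 .
\]

\begin{lemma}\label{l:volume}
Let $\psi\in C^2(\s)$ have mean zero and sufficiently small $C^2$ norm. Then $(1+\psi)^{1/p}$ is the support function of a body $L\in\mathcal K_o^n$, and
\[
v(L)^{p/n}=1-\frac1{2p}\sum_{k\ge1}\lambda_k\|\psi_k\|^2+O\big(\|\psi\|_{C^2}\|\psi\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
By approximation we may take $\psi$ smooth. Put $\xi=(1+\psi)^{1/p}-1$ and $h_t=1+t\xi$ for $0\le t\le1$. The matrix $\nabla^2h_t+h_tI$ is close to the identity, so $h_t$ is the support function of a body $L_t$. The cofactor matrix $C_t$ of $\nabla^2h_t+h_tI$ is divergence free and equals $I+O(\|\xi\|_{C^2})$. We have $\frac d{dt}v(L_t)=n\int\xi\det(\nabla^2h_t+h_tI)\,d\sigma$, and integration by parts gives
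\[
\frac{d^2}{dt^2}v(L_t)=n\int\big(\xi^2\operatorname{tr}C_t-\langle C_t\nabla\xi,\nabla\xi\rangle\big)\,d\sigma .
\]
Therefore
\[
v(L)=1+n\int\xi\,d\sigma+\frac n2\int\big((n-1)\xi^2-|\nabla\xi|^2\big)\,d\sigma+O\big(\|\xi\|_{C^2}\|\xi\|_{H^1}^2\big).
\]
Now insert $\xi=\frac\psi p+\frac{1-p}{2p^2}\psi^2+O(|\psi|^3)$ and $\nabla\xi=\frac1p(1+O(|\psi|))\nabla\psi$. Up to the stated error, $v(L)$ equals $1-\frac n{2p^2}\int(|\nabla\psi|^2+(p-n)\psi^2)\,d\sigma$. Raising to the power $p/n$ completes the proof.
\end{proof}

\subsection{Anisotropic Inequalities}
The measure $\mu_f$ is admissible. Indeed, a non-zero function in $L^p(\R^n)$ cannot be constant in a direction, and $Df(\R^n)=o$ for $f\in BV(\R^n)$. By the chain rule,
\begin{equation}\label{eq:Mf}
\cM(\mu_f)=\min_{T\in SL_n(\R)}\|\nabla(f\circ T)\|_p^p .
\end{equation}
Let $L\in\mathcal K_o^n$ with $v(L)=1$, and let $f\ge0$. For $p>1$, the anisotropic P\'olya--Szeg\H{o} principle states that $\int h_L(-\nabla f)^p\,dx\ge\|\nabla f^\star\|_p^p$; see \cite{AFTL}, and \cite{VS} for non-symmetric $L$. For $1\le p<n$, one has $\int h_L(-\nabla f)^p\,dx\ge S_{n,p}^p\|f\|_{p^*}^p$. This follows from the preceding inequality if $p>1$. If $p=1$ it is the anisotropic Sobolev inequality on $BV(\R^n)$, with $S_{n,1}=n\kappa_n^{1/n}$; see \cite{FiMP}.

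The Sobolev bound extends to $f$ of arbitrary sign: apply it to $(f_+,L)$ and to $(f_-,-L)$, add, and use $p\le p^*$. Taking the infimum over $L$, we obtain
\begin{equation}\label{eq:Wf}
\cW(\mu_f)\ge S_{n,p}^p\|f\|_{p^*}^p\quad(1\le p<n),\qquad
\cW(\mu_f)\ge\|\nabla f^\star\|_p^p\quad(p>1,\ f\ge0).
\end{equation}

\section{Measures in Minimal Position}\label{s:norm}

Set $\ell=nm/p$ and $H_X(u)=h_Q(X^tu)^p$. The function $N_\mu$ is convex, $p$-homogeneous and positive away from the origin, so
\[
Z(\mu):=\int_{\R^{nm}}e^{-N_\mu(X)}\,dX=\Gamma(\ell+1)\vol_{nm}(P_\mu),\qquad \cE(\mu)=\Big(\frac{Z(\sigma)}{Z(\mu)}\Big)^{1/\ell}.
\]
Let $\nu_\mu$ be the probability measure with density $e^{-N_\mu}/Z(\mu)$. Differentiating $Z(s\mu)=s^{-\ell}Z(\mu)$ at $s=1$ gives $\int N_\mu\,d\nu_\mu=\ell$. We write $\Ex$ for integration in $X$ with respect to $\nu_\sigma$. This measure is invariant under $X\mapsto RX$ for every orthogonal $R$, so
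\begin{equation}\label{eq:mean}
\Ex H_X(u)=\ell\qquad\text{for all }u\in\s .
\end{equation}

\begin{lemma}\label{l:jensen}
For admissible $\mu,\mu'$ one has $\ell\,\cE(\mu')\le\cE(\mu)\int N_{\mu'}\,d\nu_\mu$. In particular, $\cE(\mu')\le\mu'(\s)$.
\end{lemma}

\begin{proof}
Let $s=\ell/\int N_{\mu'}\,d\nu_\mu$. By Jensen's inequality, $Z(s\mu')/Z(\mu)=\int e^{N_\mu-sN_{\mu'}}\,d\nu_\mu\ge1$, which means $s\cE(\mu')\le\cE(\mu)$. For the last claim take $\mu=\sigma$ and use \eqref{eq:mean}.
\end{proof}

For $T\in SL_n(\R)$, define $T\mu$ by $\int g\,d(T\mu)=\int g(Tu)\,d\mu(u)$ for continuous $p$-homogeneous $g$. This preserves admissibility, and $N_{T\mu}(X)=N_\mu(T^tX)$. The functionals $\cE,\cM,\cW$ are invariant under this action and are $1$-homogeneous in $\mu$. The minimum defining $\cM(\mu)$ is attained because $\mu$ is not concentrated on a great subsphere. It therefore suffices to prove Theorem \ref{t:main} on
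\[
\cI=\{\mu\text{ admissible}:\ \mu(\s)=\cM(\mu)=1\},
\]
which we equip with the weak topology. On $\cI$ we have $\cE\le1$ by Lemma \ref{l:jensen}. This proves the upper bound in Theorem \ref{t:main}.

\begin{lemma}\label{l:compact}
The set $\cI$ is compact and contains $\sigma$. Every $\mu\in\cI$ satisfies $\int u\otimes u\,d\mu=I/n$ and $c|X|^p\le N_\mu(X)\le C|X|^p$. On $\cI$, the functional $\cE$ is continuous and $\cW$ is upper semicontinuous.
\end{lemma}

\begin{proof}
Consider the probability measures $\mu$ with $\int|Tu|^p\,d\mu\ge1$ for all $T\in SL_n(\R)$, and with centroid at the origin if $p=1$. They form a compact set, which contains $\sigma$ by \eqref{eq:WK}. Differentiating at $T=I$ shows that they satisfy $\int u\otimes u\,d\mu=I/n$. Hence they are admissible, and this set is $\cI$.

We have $\int|X^tu|^2\,d\mu=|X|^2/n$ and $|X^tu|\le|X|$, and $h_Q$ is comparable to the Euclidean norm. The bounds for $N_\mu$ follow, and continuity of $\cE$ follows from them by dominated convergence. Finally, $\cW$ is an infimum of continuous functions.
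\end{proof}

\begin{lemma}\label{l:strict}
If $\mu\in\cI$ and $\mu\ne\sigma$, then $\cW(\mu)<\cE(\mu)$.
\end{lemma}

\begin{proof}
Define $L\in\mathcal K_o^n$ by $h_L(u)^p=\int H_X(u)\,d\nu_\mu(X)$; the function $h_L$ is sublinear by Minkowski's integral inequality. By Fubini's theorem, $\int h_L^p\,d\mu=\ell$ and $\int N_{\mu_L}\,d\nu_\mu=\int h_L^p\,d\mu_L=v(L)$. Lemma \ref{l:jensen} and Theorem \ref{t:known} give
\[
\cE(\mu)\ge\frac{\ell\,\cE(\mu_L)}{v(L)}\ge v(L)^{-p/n}\int h_L^p\,d\mu\ge\cW(\mu).
\]
Suppose that $\cE(\mu)=\cW(\mu)$. Then $L$ attains $\cW(\mu)$ and is an ellipsoid. It is centered if $p>1$, and if $p=1$ it may be centered without changing $\int h_L\,d\mu$. Hence $\cW(\mu)\ge\cM(\mu)=1$.

Let $\psi$ be smooth with mean zero. Testing $\cW(\mu)$ with the body of Lemma \ref{l:volume} for $t\psi$, we get $1+t\int\psi\,d\mu\ge1+O(t^2)$ for small $t$ of either sign. Thus $\int\psi\,d\mu=0$ for all such $\psi$, and $\mu=\sigma$.
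\end{proof}

\section{The Covariance Operator and its Spectral Gap}\label{s:gap}

\subsection{The Operator}
For a finite signed measure $\eta$ on $\s$, set
\[
Y_\eta(X)=\int_{\s}H_X\,d\eta,\qquad A\eta(u)=\Ex\big[H_X(u)Y_\eta(X)\big].
\]
The kernel $\Ex[H_X(u)H_X(w)]$ of $A$ is continuous, positive semidefinite, and depends only on $\langle u,w\rangle$. By the Funk--Hecke theorem, $A$ acts on $\cH_k$ as multiplication by a number $a_k\ge0$. With $d_k=\dim\cH_k$, we have $\Ex\|(H_X)_k\|^2=d_ka_k$. The function $H_X$ is Lipschitz on $\s$, with norm at most $C|X|^p$, so
\begin{equation}\label{eq:trace}
\sum_{k\ge0}(1+k^2)\,d_ka_k\le C\,\Ex\|H_X\|_{H^1}^2<\infty .
\end{equation}
The reproducing kernel of $\cH_k$ is bounded by $d_k$. Hence the harmonic expansion of the kernel of $A$ converges uniformly, and
\begin{equation}\label{eq:spec}
(A\eta)_k=a_k\eta_k,\qquad \Ex Y_\eta^2=\int A\eta\,d\eta=\sum_{k\ge0}a_k\|\eta_k\|^2 .
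\end{equation}

\begin{lemma}\label{l:C2}
For $\mu\in\cI$, the function $A(\mu-\sigma)$ is of class $C^2$. Its $C^2$ norm tends to zero as $\mu\to\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\int|X|^p|\rho(X)|\,dX<\infty$. For fixed $u\ne o$, the convex function $h_Q^p$ is differentiable at $X^tu$ for almost every $X$, and its subdifferential is continuous at each such point. Also $|\nabla_uH_X(u)|\le C|X|^p$ near $\s$. By dominated convergence, $u\mapsto\int H_X(u)\rho(X)\,dX$ is $C^1$ on $\s$, with $C^1$ norm at most $C\int|X|^p|\rho|\,dX$.

Let $\eta=\mu-\sigma$ and $\rho=(N_\mu-N_\sigma)e^{-N_\sigma}/Z(\sigma)$, so that $A\eta(u)=\int H_X(u)\rho(X)\,dX$. The function $\rho$ is Lipschitz, and $|\rho|+|\nabla\rho|\le Ce^{-c|X|^p}$ almost everywhere. For a skew-symmetric matrix $\Omega$, a change of variables gives $A\eta(e^{t\Omega}u)=\int H_X(u)\rho(e^{t\Omega}X)\,dX$. Thus
\[
\frac d{dt}\Big|_{t=0}A\eta(e^{t\Omega}u)=\int H_X(u)\langle\nabla\rho(X),\Omega X\rangle\,dX,
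\]
and the right-hand side is $C^1$ in $u$ by the first paragraph. The vector fields $\Omega u$ span the tangent spaces of $\s$. It follows that $A\eta\in C^2(\s)$ and
\[
\|A\eta\|_{C^2}\le C\int(1+|X|)^{p+1}\big(|\rho|+|\nabla\rho|\big)\,dX .
\]
If $\mu_j\to\sigma$, the convex functions $N_{\mu_j}$ converge pointwise to $N_\sigma$, so their gradients converge almost everywhere. The last integral then tends to zero by dominated convergence.
\end{proof}

\subsection{The Gap}
Let $J=\{k:k\ge3\}$ if $p=1$, and $J=\{1\}\cup\{k:k\ge3\}$ if $p>1$. Then $\lambda_k\ge c(1+k^2)$ for $k\in J$. By Lemma \ref{l:compact},
\begin{equation}\label{eq:modes}
(\mu-\sigma)_k=0\qquad\text{for }\mu\in\cI\text{ and }k\notin J .
\end{equation}

\begin{proposition}\label{p:gap}
The number $\vartheta=\sup_{k\in J}\lambda_ka_k/(nm)$ is strictly less than $1$.
\end{proposition}

\begin{proof}
By \eqref{eq:trace}, $\lambda_ka_k\to0$. It is therefore enough to fix $k\in J$ and prove $\lambda_ka_k<nm$.

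\emph{Step 1: a deformation of the ball.}
Write $u=(u',u_n)$ and let $\phi(u)=\operatorname{Im}(u_1+iu_n)^k\in\cH_k$. Substituting $u_n^2=1-|u'|^2$, we get $\phi(u)=u_ng(u')$ on $\s$, where $g$ is a polynomial. On the $u_1$-axis, $g$ is the Chebyshev polynomial of the second kind of degree $k-1$. Put
\[
K_t=\{x+tg(x')e_n:x\in\B\}.
\]
For small $|t|$, this is a smooth, positively curved body in $\mathcal K^n_o$ with $v(K_t)=1$. Its support function $h_t$ is smooth in $(t,u)$, and $\dot h_0=\phi$; dots denote derivatives in $t$. We have $\mu_{K_t}=f_t\sigma$ with $f_t=h_t^{1-p}\det(\nabla^2h_t+h_tI)$, so $\dot f_0=-\lambda_k\phi$.

Since $v(K_t)$ is constant, both $\int h_t^pf_t\,d\sigma=1$ and $\int\partial_t(h_t^p)f_t\,d\sigma=\frac pn\partial_tv(K_t)=0$ hold for all small $t$. Hence $\int h_t^p\dot f_t\,d\sigma=0$, and differentiating at $t=0$ yields $\int\ddot f_0\,d\sigma=p\lambda_k\|\phi\|^2$.

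Write $N_t=N_{\mu_{K_t}}$ and $Z(t)=Z(\mu_{K_t})$. The function $N_t(X)=\int H_Xf_t\,d\sigma$ is smooth in $t$, with $N_t\ge c|X|^p$ and $|\dot N_t|+|\ddot N_t|\le C_k|X|^p$. These bounds justify the differentiations under the integral sign below. By \eqref{eq:mean} and \eqref{eq:spec},
\begin{equation}\label{eq:Zpp}
\frac{\ddot Z(0)}{Z(0)}=\Ex\dot N_0^2-\Ex\ddot N_0=\lambda_k(\lambda_ka_k-nm)\|\phi\|^2 .
\end{equation}
As $\lambda_k>0$, we must show that $\ddot Z(0)<0$.

\emph{Step 2: reduction to one fiber.}
Write $X=X'+e_nw^t$, where $w\in\R^m$ and the last row of $X'$ is zero, and set
\[
F(t,w)=N_t(X'+e_nw^t),\qquad z(t,X')=\int_{\R^m}e^{-F(t,w)}\,dw .
\]
The map $x\mapsto x+tg(x')e_n$ has Jacobian one. It sends the vector area element $u\,du$ of $\s$ to $(u-tu_n\nabla g)\,du$, where $\nabla g=\nabla g(u')\in e_n^\perp$. With $g_0=g-\langle u',\nabla g\rangle$ and $G(y,s)=h_Q(y)^ps^{1-p}$, this gives
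\begin{equation}\label{eq:F}
F(t,w)=\int_{\s}G\big((X')^t(u-tu_n\nabla g)+u_nw,\ 1+tu_ng_0\big)\,d\sigma(u).
\end{equation}
The function $G$ is convex on $\R^m\times(0,\infty)$, and its arguments in \eqref{eq:F} are affine in $(t,w)$. So $F$ is convex. The substitution $u_n\mapsto-u_n$ shows that $F(t,w)=F(-t,-w)$. By Pr\'ekopa's theorem \cite{Pre} that marginals of log-concave functions are log-concave, $z(\cdot,X')$ is even and log-concave. Thus $\ddot z(0,X')\le0$ for every $X'$.

Now $\ddot Z(0)=\int\ddot z(0,X')\,dX'$, and the integrand is continuous in $X'$. Hence it suffices to find a single $X'$ with $\ddot z(0,X')<0$.

\emph{Step 3: the case $p>1$.}
Take $X'=0$. Then
\[
F(t,w)=r(t)h_Q(w)^p+r(-t)h_Q(-w)^p,\qquad r(t)=\int(u_n)_+^p(1+tu_ng_0)^{1-p}\,d\sigma .
\]
Let $\gamma$ and $\gamma_2$ be the mean and the variance of $u_ng_0$ under the probability measure proportional to $(u_n)_+^p\sigma$. Since $k\ne2$, the polynomial $g_0$ is not zero: on the $u_1$-axis, its leading coefficient is $2-k$ times that of $g$. Since $u_ng_0$ vanishes on the equator, it is not constant on the upper hemisphere, and $\gamma_2>0$.

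The function $\tilde r(t)=r(0)(1+\gamma t)^{1-p}$ agrees with $r$ to first order at $0$, and $r''(0)-\tilde r''(0)=p(p-1)r(0)\gamma_2$. Define $\tilde F$ and $\tilde z$ by using $\tilde r$ in place of $r$. Then $\tilde F$ is again convex and even, so $\tilde z''(0)\le0$. Consequently,
\[
\ddot z(0,0)=\tilde z''(0)-p(p-1)r(0)\gamma_2\int_{\R^m}\big(h_Q(w)^p+h_Q(-w)^p\big)e^{-F(0,w)}\,dw<0 .
\]

\emph{Step 4: the case $p=1$.}
Here $k\ge3$. Fix a unit vector $q\in\R^m$ and take $X'=\eps e_1q^t$ with $0<\eps\le1$. Subtracting a multiple of $u_1$ from $g$ only translates $w$ in \eqref{eq:F}, by a vector depending on $t$. It changes neither $z$ nor the smoothness in $t$ noted in Step 1. We may thus assume that $b=\partial_1g$ satisfies $\int|u_n|b\,d\sigma=0$. Because $k\ge3$, the polynomial $b$ is not zero. Formula \eqref{eq:F} becomes
\[
F_\eps(t,w)=\int_{\s}h_Q\big(u_nw+\eps(u_1-tu_nb)q\big)\,d\sigma(u),
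\]
and
\begin{equation}\label{eq:zpp}
\ddot z(0,\eps e_1q^t)=\int_{\R^m}\big(\dot F_\eps(0,w)^2-\ddot F_\eps(0,w)\big)e^{-F_\eps(0,w)}\,dw .
\end{equation}
Uniformly in $\eps$, we have $ce^{-|w|^2}\le e^{-F_\eps(0,w)}\le Ce^{-c|w|}$.

We claim that the first term in \eqref{eq:zpp} is $o(\eps^2)$. Since $h_Q$ is Lipschitz, $|\dot F_\eps|\le C_k\eps$. Suppose that $h_Q$ is differentiable at $w$ and $-w$, as is the case for almost every $w$. For each $t$,
\[
\lim_{\eps\to0}\frac{F_\eps(t,w)-F_0(t,w)}{\eps}=\int_{\s}(u_1-tu_nb)\big\langle\nabla h_Q(\operatorname{sgn}(u_n)w),q\big\rangle\,d\sigma=0,
\]
because $u_1$ and $u_nb$ have integral zero over each of the hemispheres $\{\pm u_n>0\}$. As $F_0$ does not depend on $t$, these quotients are convex functions of $t$. Their derivatives at $t=0$ therefore also tend to zero, that is, $\dot F_\eps(0,w)/\eps\to0$. The claim follows by dominated convergence.

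For the second term, let
\[
\Phi(a,s)=\int_{\R^m}h_Q(aw+sq)e^{-|w|^2}\,dw,\qquad a,s\in\R .
\]
This function is convex in $s$. For $a\ne0$ it is smooth in $s$, and $\partial_s^2\Phi$ is a Gaussian convolution of the distributional derivative $\partial_q^2h_Q$. That derivative is a non-negative measure, and it is not zero since $h_Q(q)+h_Q(-q)>0$. Hence $\partial_s^2\Phi(a,s)>0$ for $a\ne0$. We have
\[
\int_{\R^m}F_\eps(t,w)e^{-|w|^2}\,dw=\int_{\s}\Phi\big(u_n,\eps(u_1-tu_nb)\big)\,d\sigma .
\]
Apply Fatou's lemma first to the non-negative second difference quotients at $t=0$, and then as $\eps\to0$. This gives
\[
\liminf_{\eps\to0}\frac1{\eps^2}\int_{\R^m}\ddot F_\eps(0,w)e^{-|w|^2}\,dw\ge\int_{\s}u_n^2b^2\,\partial_s^2\Phi(u_n,0)\,d\sigma>0 .
\]
Since $\ddot F_\eps\ge0$, the integral of $\ddot F_\eps e^{-F_\eps}$ in \eqref{eq:zpp} is at least a positive multiple of $\eps^2$ for small $\eps$. So \eqref{eq:zpp} is negative for small $\eps$, as required.
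\end{proof}

\section{The Improved $m$th-Order Petty Projection Inequality}\label{s:petty}

For $\mu\in\cI$, write $V(\mu)=\Ex(N_\mu-N_\sigma)^2$. We first compare $1-\cE$ and $1-\cW$ near $\sigma$, by comparing each of them with $V$.

\begin{proposition}\label{p:local}
Let $\vartheta<\tau<1$. There is a relatively open neighborhood $U$ of $\sigma$ in $\cI$ such that, for all $\mu\in U$,
\[
1-\cE(\mu)\le\tau\big(1-\cW(\mu)\big)\qquad\text{and}\qquad V(\mu)\le2\ell\big(1-\cW(\mu)\big).
\]
\end{proposition}

\begin{proof}
Let $\eta=\mu-\sigma$, $Y=Y_\eta=N_\mu-N_\sigma$ and $V=V(\mu)$. The symbol $o(1)$ refers to $\mu\to\sigma$. Pointwise convergence of convex functions is locally uniform, so by homogeneity $|Y|\le\eps N_\sigma$ with $\eps=o(1)$. In particular, $V=o(1)$.

By \eqref{eq:mean}, $\Ex Y=0$. Using $e^{-y}\le1-y+\frac12y^2e^{|y|}$ and then rescaling $X$, we find
\[
\cE(\mu)^{-\ell}=\Ex e^{-Y}\le1+\tfrac12\Ex\big[Y^2e^{\eps N_\sigma}\big]=1+\tfrac12(1-\eps)^{-\ell-2}V .
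\]
Therefore
\begin{equation}\label{eq:Eloc}
1-\cE(\mu)\le\Big(\frac1{2\ell}+o(1)\Big)V .
\end{equation}

Fix $\tau_0\in(\vartheta,\tau)$, and put $s=1/(\ell\tau_0)$ and $\psi=-sA\eta$. By \eqref{eq:spec} and \eqref{eq:modes}, $\psi$ has only components of degrees $k\in J$. In particular it has mean zero, and $\int\psi\,d\mu=\int\psi\,d\eta=-sV$. Since $\lambda_ka_k\le nm\tau_0$ on $J$,
\[
\sum_{k\in J}\lambda_k\|\psi_k\|^2=s^2\sum_{k\in J}\lambda_ka_k^2\|\eta_k\|^2\le s^2nm\tau_0V=psV .
\]
As $\lambda_k\ge c(1+k^2)$ on $J$, this also gives $\|\psi\|_{H^1}^2\le CsV$. Moreover, $\|\psi\|_{C^2}=o(1)$ by Lemma \ref{l:C2}. By Lemma \ref{l:volume}, there is $L\in\mathcal K_o^n$ with $h_L^p=1+\psi$ and $v(L)^{p/n}\ge1-(\frac s2+o(1))V$. Hence
\[
\cW(\mu)\le\frac{1-sV}{1-(\frac s2+o(1))V},
\]
which yields
\begin{equation}\label{eq:Wloc}
1-\cW(\mu)\ge\Big(\frac1{2\ell\tau_0}-o(1)\Big)V .
\end{equation}
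Both assertions follow from \eqref{eq:Eloc} and \eqref{eq:Wloc}, because $\tau_0<\tau<1$.
\end{proof}

We can now prove the main theorem, which we recall.

\begin{restate}{t:main}
There is $c\in(0,1)$ such that $(1-c)\cW(\mu)+c\cM(\mu)\le\cE(\mu)\le\cM(\mu)$ for every admissible $\mu$.
\end{restate}

\begin{proof}
By Section \ref{s:norm}, it remains to show that $\cE-\cW\ge c(1-\cW)$ on $\cI$. By Proposition \ref{p:gap} we may choose $\tau\in(\vartheta,1)$; let $U$ be given by Proposition \ref{p:local}. On $U$ we have $\cE-\cW\ge(1-\tau)(1-\cW)$. On the compact set $\cI\setminus U$, the function $\cE-\cW$ is lower semicontinuous and positive, by Lemmas \ref{l:compact} and \ref{l:strict}. It is therefore at least some $c_1>0$ there. Since $0\le\cW\le1$ on $\cI$, we may take $c=\min\{1-\tau,c_1\}$.
\end{proof}

The function $V$ is bounded on $\cI$, and $1-\cW\ge c_1$ outside $U$. So the second estimate of Proposition \ref{p:local} also becomes global:
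\begin{equation}\label{eq:Vglobal}
V(\mu)\le C\big(1-\cW(\mu)\big)\le C'\big(\cE(\mu)-\cW(\mu)\big),\qquad\mu\in\cI .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:petty}]
Take $p=1$, and let $Q$ be the translated simplex from the introduction. The measure $\mu=S_D/(n\kappa_n)=\mu_{\chi_D}/(n\kappa_n)$ is admissible. Put $w=v(D)^{(n-1)/n}$. By the definitions and \eqref{eq:Mf},
\[
\cE(\mu)=(1+\delta_m(D))\,w,\qquad\cM(\mu)=(1+\diso(D))\,w .
\]
By \eqref{eq:Wf}, $\cW(\mu)\ge w$. The result now follows from Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:stab}]
Let $T$ attain the minimum in $\diso$. Fusco, Maggi and Pratelli \cite{FMP08} proved that the isoperimetric deficit of a set is at least $c(n)$ times the square of its relative volume distance to the nearest ball of equal volume. Applied to $TD$, this gives $\diso(D)\ge c\,\alpha(D)^2$, and (i) follows from Theorem \ref{t:petty}.

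Fuglede \cite{Fug} proved that a convex body of volume $\kappa_n$ with sufficiently small isoperimetric deficit $\delta$ is within Hausdorff distance $C\delta^{1/2}$, $C(\delta\log\frac1\delta)^{1/2}$ or $C\delta^{2/(n+1)}$ of a unit ball, according as $n=2$, $n=3$ or $n\ge4$. Applied to a dilate of $TK$, this gives (ii) when $\diso(K)$ is small. In the remaining case (ii) holds because $\dbm(K)\le\log n$, by John's theorem.

For optimality, let $L_t$ have radial function $1+t\phi$, where $0\ne\phi\in\cH_4$. It is convex and origin-symmetric for small $t>0$. Its isoperimetric deficit is smooth in $t$ and minimal at $0$, so $\delta_m(L_t)\le\diso(L_t)=O(t^2)$. An ellipsoid at volume distance $O(t)$ from $L_t$ has radial function $1+t\xi_t+O(t^2)$, with $\xi_t$ bounded in $\cH_0\oplus\cH_1\oplus\cH_2$. Since $\phi$ has positive $L^1$ distance from this space, $\alpha(L_t)\ge ct$. As $\alpha\le C\dbm$ for convex bodies, the exponent $2$ cannot be lowered in (i), nor in (ii) for $n=2,3$.

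Next let $K=\B\cap\{|x_n|\le1-t\}$ with $t>0$ small. Its perimeter is at most that of $\B$, and its volume is $\kappa_n-O(t^{(n+1)/2})$. So $\delta_m(K)=O(t^{(n+1)/2})$. With $s=\dbm(K)$, symmetry provides a quadratic form $q$ such that $\{q\le1\}\subseteq K\subseteq\{q\le e^{2s}\}$. The first inclusion gives $\operatorname{tr}q\ge n-1+(1-t)^{-2}$. The body $K$ contains an orthonormal basis whose vectors all have last coordinate $n^{-1/2}$, so the second inclusion gives $\operatorname{tr}q\le ne^{2s}$. Hence $s\ge ct$, and the exponent $(n+1)/2$ cannot be lowered.
\end{proof}

\begin{remark}\label{r:local}
The proofs above show that Theorem \ref{t:petty} holds with any $c<1-\vartheta$ once $\diso(D)$ is sufficiently small. For $m=p=1$ and $Q=[-1,1]$, the number $a_k$ is proportional to the square of the $k$th multiplier of the cosine transform. Thus $a_k=0$ for odd $k$, and $a_{k+2}/a_k=(k-1)^2/(k+n+1)^2$ for even $k$; see \cite{Gro}. For $k=2$ the bodies $K_t$ are ellipsoids, and \eqref{eq:Zpp} gives $\lambda_2a_2=n$. Therefore
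\[
\vartheta=\frac{\lambda_4a_4}{\lambda_2a_2}=\frac3{(n+1)(n+3)}
\]
for the classical Petty projection inequality.
\end{remark}

\begin{remark}\label{r:boundary}
Let $p>1$, $m=1$, $Q=[0,1]$ and $K=[-\eps,1]^n$. As $\eps\to0$, the set $P_{\mu_K}$ contains a fixed open part of the positive orthant, so $\cE(\mu_K)$ stays bounded. On the other hand, $\cM(\mu_K)\ge c\,\eps^{1-p}$ by Hadamard's determinant inequality. Hence Theorem \ref{t:main} fails for this $Q$.
\end{remark}

\section{The Busemann--Petty Centroid Inequality}\label{s:centroid}

In this section $|L|$ stands for $\vol_{nm}(L)$. Put $R(L)=v(\GQ L)^{p/n}|L|^{-1/\ell}$. Since $P_\sigma$ is a dilate of $\PQ\B$, the theorem to be proved takes the following equivalent form.

\begin{restate}{t:centroid}
For every compact $L\subset\R^{nm}$ of positive volume, $R(L)\ge(1+c\,\beta(L)^2)R(P_\sigma)$. The exponent $2$ cannot be lowered.
\end{restate}

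\begin{proof}
Let $K=\GQ L$ and $\mu=\mu_K/\mu_K(\s)$. For $T\in GL_n(\R)$ we have $\GQ(TL)=TK$, so $R$ and $\beta$ are invariant under $L\mapsto TL$. Also $\mu_{TK}=T^{-t}\mu_K$ for $T\in SL_n(\R)$, and dilating $L$ does not change $\mu$. We may therefore assume that $\mu\in\cI$ and $|L|=|P_\mu|$. Since $K$ attains $\cW(\mu)$, Fubini's theorem gives
\begin{equation}\label{eq:dual}
v(K)^{p/n}\,\cW(\mu)=\int h_K^p\,d\mu=\frac1{|L|}\int_LN_\mu\,dX .
\end{equation}

Let $\beta_1=|L\triangle P_\mu|/|L|$. From $|\{N_\mu\le s\}|=s^\ell|L|$ we see that the mean of $N_\mu$ over $P_\mu$ is $\ell/(\ell+1)$. We also see that $|\{|N_\mu-1|\le s\}|\le C_0s|L|$ for $0\le s\le1$, with some $C_0=C_0(\ell)\ge1$. Choosing $s=\beta_1/(2C_0)$, we obtain
\[
\int_LN_\mu\,dX-\int_{P_\mu}N_\mu\,dX=\int_{L\triangle P_\mu}|N_\mu-1|\,dX\ge\frac{\beta_1^2}{4C_0}|L| .
\]
Insert this in \eqref{eq:dual} and use $|L|^{1/\ell}=|P_\sigma|^{1/\ell}/\cE(\mu)$. Since $R(P_\sigma)=\frac\ell{\ell+1}|P_\sigma|^{-1/\ell}$, it follows with \eqref{eq:Vglobal} that
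\[
\frac{R(L)}{R(P_\sigma)}\ge(1+c\beta_1^2)\frac{\cE(\mu)}{\cW(\mu)}\ge1+c\beta_1^2+cV(\mu).
\]
By polar coordinates and the bounds of Lemma \ref{l:compact},
\[
|P_\mu\triangle P_\sigma|\le C\int_{\mathbb S^{nm-1}}|N_\mu-N_\sigma|\le C\sqrt{V(\mu)} .
\]
Replacing $P_\sigma$ by its dilate of volume $|P_\mu|$ at most doubles the left-hand side. Since $|L|\ge c$, we conclude that $\beta(L)\le\beta_1+C\sqrt{V(\mu)}$. This proves the inequality.

For optimality, take $L=\{N_\sigma\le1-t\}\cup\{1\le N_\sigma\le1+t'\}$, where $t>0$ is small and $t'$ is chosen so that $|L|=|P_\sigma|$. Every ray from the origin meets $L$ in two intervals, and both the outer interval and the gap have length of order $t$. Hence $\beta(L)\ge ct$. On the other hand, $\cW(\sigma)=1$ gives
\[
v(\GQ L)^{p/n}\le\int h_{\GQ L}^p\,d\sigma=\frac1{|L|}\int_LN_\sigma\,dX=\frac\ell{\ell+1}+O(t^2).
\]
So $R(L)\le(1+O(t^2))R(P_\sigma)$.
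\end{proof}

\section{The $m$th-Order Affine Sobolev Inequality}\label{s:sobolev}

\begin{proof}[Proof of Theorem \ref{t:sobolev}]
Apply Theorem \ref{t:main} to $\mu_f$, and insert \eqref{eq:Mf} and \eqref{eq:Wf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:bv}]
Fusco, Maggi and Pratelli \cite{FMP07} proved that every non-zero $g\in BV(\R^n)$ satisfies $\|\nabla g\|_1\ge n\kappa_n^{1/n}\|g\|_{n'}(1+c\mathcal A_0(g)^2)$, where $\mathcal A_0$ is defined like $\mathcal A$ with balls in place of ellipsoids. Since $\mathcal A_0(f\circ T)\ge\mathcal A(f)$ for $T\in SL_n(\R)$, the inequality follows from \eqref{eq:sob}.

For optimality, note that $\|\chi_D-a\chi_E\|_{n'}^{n'}$ is at least $2^{-n'}\vol_n(D\triangle E)$ if $|a|\ge\frac12$, and at least $2^{-n'}\vol_n(D)$ otherwise. Dilating $E$ to the volume of $D$ at most doubles $\vol_n(D\triangle E)$. Thus $\mathcal A(\chi_D)\ge c\,\alpha(D)$. Now take $f=\chi_{L_t}$, with $L_t$ as in the proof of Corollary \ref{c:stab}, and use $\cE\le\cM$.
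\end{proof}

\begin{remark}\label{r:transfer}
Other Euclidean estimates transfer in the same way; we give two examples.

Let $1<p<n$. Figalli and Zhang \cite{FZ} proved that $\|\nabla g\|_p/\|g\|_{p^*}-S_{n,p}$ is at least $c\inf_U(\|\nabla(g-U)\|_p/\|\nabla g\|_p)^{\max\{2,p\}}$, where $U$ ranges over the extremals of the Sobolev inequality. With \eqref{eq:sob}, this gives
\[
\frac{\cE_{Q,p}(f)^p}{\|f\|_{p^*}^p}-S_{n,p}^p\ge c\inf_{T\in SL_n(\R),\,U}\left(\frac{\|\nabla(f\circ T-U)\|_p}{\|\nabla(f\circ T)\|_p}\right)^{\max\{2,p\}} .
\]

Next let $p>1$ and $1\le q<p^*$, where $p^*=\infty$ if $p\ge n$. For a bounded open set $\Omega$, let $\Lambda(\Omega)$ and $\Lambda^{\mathrm{aff}}(\Omega)$ be the infima of $\|\nabla f\|_p^p$ and of $\cE_{[-1,1],p}(f)^p$ over $f\in W_0^{1,p}(\Omega)$ with $\|f\|_q=1$. Both energies are unchanged when $f$ is replaced by $|f|$. If $\Omega^\star$ is a ball with the volume of $\Omega$, then \eqref{eq:ps} yields
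\[
\Lambda^{\mathrm{aff}}(\Omega)\ge(1-c)\Lambda(\Omega^\star)+c\inf_{T\in SL_n(\R)}\Lambda(T\Omega).
\]
The quantitative Faber--Krahn inequality of Fusco and Zhang \cite{FuZ} implies $\Lambda(T\Omega)\ge(1+c'\alpha(\Omega)^2)\Lambda(\Omega^\star)$ with $c'=c'(n,p,q)>0$. Hence $\Lambda^{\mathrm{aff}}(\Omega)\ge(1+cc'\alpha(\Omega)^2)\Lambda(\Omega^\star)$. In \cite{MS2} this was proved with exponent $2$ for $p=2$, and with exponent $1680(n+p)$ otherwise.
\end{remark}

\end{document}
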